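# Cohomology fractals without ergodic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachman, Goerner, Schleimer and Segerman proved that the cohomology fractals of a finite-volume hyperbolic three-manifold converge to a distribution on the sphere at infinity, and that their values obey a central limit theorem. Their proofs use exponential mixing and Sinai's central limit theorem for the geodesic flow. We deduce both theorems, in full generality, from the formula for the Laplacian in polar coordinates. We use no dynamical theorem, not even ergodicity.

## 1. Introduction

Let $M=\Gamma\backslash\mathbb H^3$ be a connected, orientable, complete hyperbolic three-manifold of finite volume. We identify functions and forms on $M$ with their lifts, and write $\bar f=\frac1{\operatorname{vol}M}\int_M f$.

A *view* $D$ is one of the following sets of unit tangent vectors to $\mathbb H^3$:

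- all unit vectors at a point (a *material* view);
- the outward normals to a horosphere (an *ideal* view);
- the normals to one side of a geodesic plane (a *hyperideal* view).

For $v\in D$, let $x_t(v)$ be the point at time $t$ on the geodesic ray determined by $v$, and let $i_D(v)\in\partial_\infty\mathbb H^3$ be the endpoint of this ray. We orient all views so that the embeddings $i_D$ preserve orientation. Put $i_{E,D}=i_D^{-1}\circ i_E$ where this is defined.

Let $\omega$ be a smooth, closed, compactly supported one-form on $M$, and let $b\in\mathbb H^3$. Let $W$ be the primitive of $\omega$ on $\mathbb H^3$ with $W(b)=0$. The *cohomology fractal* is
$$\Phi_T=\Phi_T^{\omega,b,D}=W\circ x_T\colon D\to\mathbb R .$$

The two main theorems of [BGSS] are the following.

**Theorem A (pixel theorem).**

1. *For every $\eta\in\Omega_c^2(D)$, the limit $\Phi^{\omega,b,D}(\eta)=\lim_{T\to\infty}\int_D\Phi_T\,\eta$ exists, and $\Phi^{\omega,b,D}$ is a distribution.*
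2. *If $\omega'$ is compactly supported and $[\omega']=[\omega]$, there is a constant $c$ with $\Phi^{\omega',b,D}(\eta)-\Phi^{\omega,b,D}(\eta)=c\int_D\eta$ for all $\eta$.*
3. *For another basepoint $b'$, we have $\Phi^{\omega,b',D}(\eta)-\Phi^{\omega,b,D}(\eta)=\big(\int_{b'}^{b}\omega\big)\int_D\eta$.*
4. *For another view $E$ and $\eta\in\Omega^2_c(\operatorname{image}i_{E,D})$, we have $\Phi^{\omega,b,D}(\eta)=\Phi^{\omega,b,E}(i_{E,D}^*\eta)$.*

*Consequently there is one distribution $\Phi^{\omega,b}$ on $\partial_\infty\mathbb H^3$ such that $\Phi^{\omega,b,D}(\eta)=\Phi^{\omega,b}((i_D^{-1})^*\eta)$ for all $D$ and $\eta$.*

In [BGSS], part 3 is printed with $\int_b^{b'}\omega$. The sign above is the one forced by the definition.

**Theorem B (central limit theorem).** *Suppose that $\omega$ is not exact. There is $\sigma>0$ such that, for every $b$, every view $D$ and every absolutely continuous probability measure $\nu$ on $D$, the law of $\Phi_T/\sqrt T$ under $\nu$ converges to the normal law $N(0,\sigma^2)$ as $T\to\infty$.*

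### Previous proofs

The only complete proof of Theorem A that I know is in [BGSS, §11]. It starts from exponential mixing with Sobolev bounds [KO]. It thickens $D$ in the five-dimensional unit tangent bundle, estimates the Sobolev norms of the thickened test functions, and balances the thickness against the mixing rate. A remark at the end of [BGSS, §11.3] records an alternative plan of McMullen: make $W$ harmonic, then prove and apply a suitable version of Straube's boundary value theorem [St].

Theorem B is deduced in [BGSS, §10] from the central limit theorem of Sinai and Le Jan [Si, LJ]. The deduction uses mixing, a theorem of Zweimüller on strong distributional convergence, and another thickening. Other approaches to such winding theorems compare geodesics with Brownian paths [LJ, Fr] or with random walks [Be].

### What is new

The contribution is the proof. One identity, equation (1) below, shows that averages over an expanding view behave as if they evolved under $\frac12\Delta$. Applied to a harmonic primitive $U$, it gives Theorem A after one integration. Applied to $e^{i\xi U}$, it gives the integral equation of the Gaussian characteristic function, and hence Theorem B.

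None of the results just cited is used, and we need no spectral gap or rate of equidistribution. The analytic inputs are textbook facts: the Poincaré inequality on compact domains, interior elliptic estimates, the spectral theorem, Gronwall's inequality, and the portmanteau and Lévy continuity theorems.

The proof also answers two questions of [BGSS]. The limit determines $[\omega]$, and it is not a measure when $[\omega]\ne0$ (§5).

Several ideas are borrowed. Passing to a harmonic primitive is McMullen's suggestion. Deriving a differential equation for expanding averages goes back to Ratner [Rat] and Burger [Bu]; see also [CR]. The statement of Lemma 3 is classical (compare [Ran, EM]), and Sarnak studied expanding spheres by the wave equation (see [Co, Remark 4.2]). The use of Poisson's equation in §4 is the familiar corrector method from the theory of Markov processes.

## 2. Three lemmas

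Give $D$ its standard round, flat or hyperbolic metric $g_D$, with area element $dv$ and Laplacian $\Delta_D$. In the coordinates $(t,v)\mapsto x_t(v)$, $t>0$, the metric and Laplacian of $\mathbb H^3$ are
$$dt^2+s(t)^2g_D,\qquad \Delta=\partial_t^2+2\frac{s'}{s}\partial_t+\frac1{s^2}\Delta_D ,$$
where $s=\sinh t$, $e^t$ or $\cosh t$, respectively. In all three cases, $1/s=O(e^{-t})$ and $1-s'/s=O(e^{-2t})$ for $t\ge1$.

For $h\in C_c^\infty(D)$ and a function $F$ on $\mathbb H^3$, put
$$\langle F\rangle_t=\int_D (F\circ x_t)\,h\,dv,\qquad \|h\|=\int_D(|h|+|\nabla h|)\,dv .$$
If $F$ is smooth and $a(t)=\langle F\rangle_t$, the formula for $\Delta$ gives
$$a''+2a'-\langle\Delta F\rangle_t=2\Big(1-\frac{s'}s\Big)a'-\frac1{s^2}\int_D h\,\Delta_D(F\circ x_t)\,dv. \tag{1}$$

**Lemma 1.** *Let $F\colon\mathbb H^3\to\mathbb C$ be smooth with $|\nabla F|\le\ell$. The following hold for $t\ge1$, with absolute implied constants.*

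*(a) If $F$ is harmonic, then $\frac d{dt}\langle F\rangle_t=O(\ell\|h\|e^{-t})$.*

*(b) In general, $\langle F\rangle_t=\langle F\rangle_1+\frac12\int_1^t\langle\Delta F\rangle_r\,dr+O(\ell\|h\|)$.*

*Proof.* We have $|a'|\le\ell\|h\|$, and the gradient of $F\circ x_t$ on $D$ has norm at most $\ell s$. Integrating by parts once on $D$ turns (1) into
$$a''+2a'=\langle\Delta F\rangle_t+O(\ell\|h\|e^{-t}).$$
For (a), multiply by $e^{2t}$ and integrate from $1$ to $t$. For (b), integrate directly and use the bound on $a'$. ∎

**Lemma 2.** *If $f\in C_c^\infty(M)$ and $\bar f=0$, then $\Delta u=f$ has a smooth solution on $M$ with $u$ and $\nabla u$ bounded.*

*Proof.* Consider the functions $w\in H^1_{\rm loc}(M)$ with $\nabla w\in L^2$, modulo constants, with norm $\|\nabla w\|_2$. By the Poincaré inequality on compact connected smooth domains, they form a Hilbert space on which $w\mapsto\int fw$ is continuous. Hence
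$$J(w)=\tfrac12\int_M|\nabla w|^2+\int_M fw$$
has a minimiser $u$, unique up to a constant. It solves $\Delta u=f$ weakly, so it is smooth.

Choose $m$ with $|u|\le m$ on $\operatorname{supp}f$. Truncating $u$ at $\pm m$ does not increase $J$. By uniqueness, $u$ differs from its truncation by a constant, so $u$ is bounded.

Finally, lift to $\mathbb H^3$. On the unit ball $B$ about $x$, the interior estimate [GT, Theorem 8.32] gives $|\nabla u(x)|\le C(\sup_B|u|+\sup_B|f|)$. The constant is independent of $x$, since all these balls are isometric. ∎

**Lemma 3.** *If $f$ is bounded and continuous on $M$, then $\langle f\rangle_t\to\bar f\int_Dh\,dv$ as $t\to\infty$.*

*Proof.* By linearity we may assume $h\ge0$ and $\int h\,dv=1$. By the portmanteau theorem we may assume that $f$ is Lipschitz.

Fix $0<\varepsilon<1$. Let $k(x,y)\ge0$ be a smooth kernel on $\mathbb H^3$ that depends only on $d(x,y)$, vanishes for $d(x,y)\ge\varepsilon$, and satisfies $\int k(x,y)\,dy=1$. Put
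$$P_x(y)=\sum_{\gamma\in\Gamma}k(x,\gamma y)-\frac1{\operatorname{vol}M},\qquad \rho(t)=\int_DP_{x_t(v)}\,h(v)\,dv .$$
These are smooth functions on $M$ of mean zero, constant outside a compact set. Unfolding the sum gives
$$\Big|\langle f\rangle_t-\bar f-\int_Mf\rho(t)\Big|\le\varepsilon\operatorname{Lip}f .$$
It therefore suffices to prove that $\rho(t)\to0$ in $L^2(M)$ for each fixed $\varepsilon$.

The unit ball about $x$ contains $O(e^{2d(b,x)})$ points of any $\Gamma$-orbit. Indeed, over a compact part of $M$ the count is bounded. At large depth $d$ in a cusp, the points lie on a horosphere, in a translate of a fixed planar lattice scaled by $e^{-d+O(1)}$.

Thus $P_x$ and $\nabla_xP_x$ have $L^\infty$ norm $O(e^{2d(b,x)})$. By unfolding they have $L^1$ norm $O(1)$, so they have $L^2$ norm $O(e^{d(b,x)})$. This is $O(e^t)$ when $x\in x_t(\operatorname{supp}h)$.

Let $L=-\Delta$ be the self-adjoint operator on $L^2(M)$ defined by the Dirichlet form. It is nonnegative, and its kernel consists of the constants. Since $k$ is radial, $\Delta_xk=\Delta_yk$, and so $\Delta_xP_x=-LP_x$. Apply (1) to $x\mapsto P_x(y)$, and move $\Delta_D$ onto $h$ by integrating by parts twice. We obtain
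$$\rho''+2\rho'+L\rho=R(t),\qquad\|R(t)\|_2=O(e^{-2t}e^{t})=O(e^{-t})\quad(t\ge1).$$

Multiply $\rho$ by a cutoff in $t$ so that it vanishes near $t=1$; this changes $\rho$ and $R$ only on $[1,2]$. Variation of constants then gives
$$\rho(t)=\int_1^tS_{t-r}(L)R(r)\,dr,\qquad S_t(\lambda)=e^{-t}\,\frac{\sinh(t\sqrt{1-\lambda})}{\sqrt{1-\lambda}},$$
with $S_t(1)=te^{-t}$. (To justify this, project to the spectral subspace $L\le n$, where $L$ is bounded, and let $n\to\infty$.)

For every $\lambda>0$ we have $|S_t(\lambda)|\le e^{-t}\sinh t\le\frac12$ and $S_t(\lambda)\to0$. By the spectral theorem, $S_t(L)\to0$ strongly on functions of mean zero. Each $R(r)$ has mean zero, and $\|R\|_2$ is integrable. Dominated convergence gives $\rho(t)\to0$. ∎

## 3. Proof of Theorem A

The function $\Delta W=\operatorname{div}\omega$ lies in $C_c^\infty(M)$ and has mean zero. Lemma 2 therefore gives
$$W=U+u,\tag{2}$$
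where $u$ is a bounded smooth function on $M$, and $U$ is harmonic on $\mathbb H^3$ with bounded gradient. Write $\eta=h\,dv$.

**Part 1.** By Lemma 1(a), $\langle U\rangle_T$ converges to $\langle U\rangle_1+O(\|h\|)$. By Lemma 3, $\langle u\rangle_T\to\bar u\int\eta$. Hence
$$\Phi^{\omega,b,D}(\eta)=\lim_{T\to\infty}\langle U\rangle_T+\bar u\int_D\eta\tag{3}$$
exists. For $h$ supported in a compact set $K$, its absolute value is at most $C_K\|h\|$. So it is a distribution, of order at most one.

**Part 2.** Write $\omega'-\omega=dg$ with $g\in C^\infty(M)$. The function $g$ is constant far out in each of the finitely many cusps, so it is bounded. The two primitives differ by $g-g(b)$, and Lemma 3 gives $c=\bar g-g(b)$.

**Part 3.** The two primitives differ by the constant $\int_{b'}^b\omega$.

**Part 4.** The last term of (3) is the same in both views, so we need only consider $U$.

For $v\in\operatorname{supp}h$, the ray of $E$ ending at $i_D(v)$ is asymptotic to the ray of $v$. Its point at time $T$ is therefore within distance $o(1)$ of $x_{T+\tau(v)}(v)$, uniformly in $v$. Here $\tau$ is a difference of Busemann functions, continuous and hence bounded on $\operatorname{supp}h$.

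Put $\psi_t=\partial_t(U\circ x_t)$ and change variables by $i_{E,D}$. Since $U$ is Lipschitz, the two integrals of $U$ at time $T$ differ by $o(1)$ plus
$$\int_Dh(v)\int_0^{\tau(v)}\psi_{T+r}(v)\,dr\,dv=\int_{\mathbb R}\int_D\psi_{T+r}\,h_r\,dv\,dr,\tag{4}$$
where $h_r=h\cdot(\mathbf 1_{0<r<\tau}-\mathbf 1_{\tau<r<0})$. This function vanishes for $r$ outside a bounded interval.

By Lemma 1(a), $\int_D\psi_t\,\phi\,dv\to0$ for every $\phi\in C_c^\infty(D)$. The $\psi_t$ are uniformly bounded, so the same holds for every $\phi\in L^1(D)$, and in particular for each $h_r$. Thus (4) tends to zero by dominated convergence.

For the last assertion of the theorem, fix a material view $E$ and define $\Phi^{\omega,b}(\delta)=\Phi^{\omega,b,E}(i_E^*\delta)$. Then apply part 4. ∎

## 4. Proof of Theorem B

Keep the decomposition (2). The form $dU=\omega-du$ descends to $M$, and it is nonzero because $\omega$ is not exact. Define
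$$\sigma^2=\frac1{\operatorname{vol}M}\int_M|\omega-du|^2>0,\qquad q=|\nabla U|^2-\sigma^2 .$$
Then $\sigma$ is independent of $b$, $D$ and $\nu$. The function $q$ is bounded and smooth on $M$, with $\bar q=0$.

Write $\nu=h\,dv$. Fix $\theta\in\mathbb R$, and put $\xi=\theta/\sqrt T$ and $F=e^{i\xi U}$. Since $W-U$ is bounded, Lévy's continuity theorem reduces Theorem B to
$$\langle F\rangle_T\to e^{-\sigma^2\theta^2/2}\qquad(T\to\infty).$$
As $|F|=1$, approximation in $L^1$ lets us assume that the probability density $h$ lies in $C_c^\infty(D)$.

We have
$$|\nabla F|=O(|\xi|),\qquad\langle F\rangle_1=1+O(|\xi|),\qquad\Delta F=-\xi^2(\sigma^2+q)F .$$
Lemma 1(b) therefore gives, uniformly for $1\le t\le T$,
$$\langle F\rangle_t=1-\frac{\sigma^2\xi^2}2\int_1^t\langle F\rangle_r\,dr-\frac{\xi^2}2\int_1^t\langle qF\rangle_r\,dr+O(|\xi|).\tag{5}$$

We claim that the last integral is $o(T)$, uniformly in $t\le T$. Given $\varepsilon>0$, choose $f\in C_c^\infty(M)$ with $\bar f=0$ and $\overline{|q-f|}<\varepsilon$. Solve $\Delta g=f$ by Lemma 2. Then $gF$ and its gradient are bounded uniformly in $T\ge1$, and
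$$\Delta(gF)=fF+2\nabla g\cdot\nabla F+g\,\Delta F=fF+O_\varepsilon(|\xi|).$$
Lemma 1(b), applied to $gF$, gives $\int_1^t\langle fF\rangle_r\,dr=O_\varepsilon(1+|\xi|T)=O_\varepsilon(\sqrt T)$. By Lemma 3,
$$\Big|\int_1^t\langle qF\rangle_r\,dr\Big|\le O_\varepsilon(\sqrt T)+\int_1^T\langle|q-f|\rangle_r\,dr\le\varepsilon T+o(T).$$
Since $\varepsilon$ is arbitrary, the claim follows.

Put $\kappa=\sigma^2\theta^2/(2T)$. Equation (5) now reads
$$\langle F\rangle_t=1-\kappa\int_1^t\langle F\rangle_r\,dr+o(1),\qquad\text{uniformly for }1\le t\le T.$$
Without the error term, the solution is $e^{-\kappa(t-1)}$. Since $\kappa T$ is constant, Gronwall's inequality gives
$$\langle F\rangle_T=e^{-\kappa(T-1)}+o(1)\longrightarrow e^{-\sigma^2\theta^2/2}.\qquad∎$$

## 5. Consequences

Nothing in this section is needed for Theorems A and B. Part (i) below recovers the square pixel theorem of [BGSS, §11.4]. Parts (ii) and (iii) answer questions raised in [BGSS, §12] and [BGSS, §11.4], respectively.

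**Corollary.**

*(i) If $A\subset D$ is a bounded set of finite perimeter, for example one whose boundary has finite length, then $\lim_{T\to\infty}\int_A\Phi_T\,dv$ exists.*

*(ii) The distribution $\Phi^{\omega,b}$ determines $[\omega]\in H^1(M;\mathbb R)$.*

*(iii) If $\omega$ is not exact, then $\Phi^{\omega,b}$ is not a signed measure. Moreover, every view contains a bounded measurable set $A$ for which $\int_A\Phi_T\,dv$ is unbounded in $T$.*

*Proof.* (i) By mollification, $\mathbf 1_A$ is an $L^1$ limit of smooth functions $h_n$, supported in one compact set, with $\sup_n\|h_n\|<\infty$. Lemma 1(a) gives $|\langle U\rangle_{T'}-\langle U\rangle_T|\le Ce^{-T}$ for $T'\ge T\ge1$, uniformly in $n$. The same bound therefore holds for $h=\mathbf 1_A$. Since $u$ is bounded, the convergence of $\langle u\rangle_T$ also passes to $L^1$ limits.

(ii) Let $\eta_p$ be the visual area form on $\partial_\infty\mathbb H^3$ from $p$, normalised to have mass one. Use the material view at $p$. By (3) and the mean value property,
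$$\Phi^{\omega,b}(\eta_p)=U(p)+\bar u .\tag{6}$$
This determines all the periods $\int_\gamma\omega=U(\gamma p)-U(p)$, for $\gamma\in\Gamma$.

(iii) Theorem B implies that $\int_K|\Phi_T|\,dv\to\infty$ for every closed disc $K$ in every view.

Write $\eta_p=\Pi(p,\cdot)\,\eta_b$. The Poisson kernel $\Pi$ is positive and harmonic in $p$, and $\Pi(b,\cdot)=1$. Suppose there were a finite signed measure $m$ with $\Phi^{\omega,b}(\phi\,\eta_b)=\int\phi\,dm$ for all smooth $\phi$. Then (6) would give
$$|U(p)+\bar u|\le\int\Pi(p,\cdot)\,d|m| .$$
The right side has the same finite mean on every sphere about $b$. So $\int_D|\Phi_T|\,dv$ would stay bounded in the material view at $b$, a contradiction.

Finally, Nikodym's boundedness theorem says that a family of finite signed measures that is bounded on each measurable set is bounded in total variation. The measures $\Phi_T\,dv$ on $K$ are unbounded in total variation, so they are unbounded on some measurable $A\subset K$. ∎
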